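# Static optimality in self-adjusting search tree networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a randomized, locally self-adjusting binary search tree network that is statically optimal. On any sufficiently long sequence of requests between pairs of nodes, its expected cost is within a constant factor of the routing cost of the best fixed binary search tree. Our cost includes all routing, all control messages and all rotations. The same holds for $k$-ary search trees, with a constant independent of $k$. The fixed competitor may be any noncrossing network of degree at most $k+1$, whether or not it is a tree. The general guarantees for earlier local algorithms depend on the entropies of the sources and destinations, and can exceed the optimum by a factor of $\log n$. The proof extends the weighted dynamic finger bound from consecutive searches to arbitrary pairs.

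## 1 Introduction

A search tree can serve as a communication network, since each node can forward a message by looking at the key of its destination. The cost of a request is then the distance between two nodes, neither of which need be near the root. Schmid et al. [12] introduced self-adjusting networks of this kind, together with the algorithm *SplayNet*. For ordinary searches, splay trees [14] match the best fixed tree without knowing the input. This paper proves the corresponding statement for networks.

**Network model.** A *$k$-ary search tree* is a rooted tree on $[1..n]$ in which every node has at most $k$ children and the nodes of every subtree form an interval. Every binary search tree (BST) is an example with $k=2$.

Requests $(u_1,v_1),\ldots,(u_m,v_m)$, with $u_i\ne v_i$, are fixed in advance and revealed one at a time. To serve a request, a message must be carried from $u_i$ to $v_i$. Sending any message over one link costs $1$. Adding or removing a link costs $\alpha\geq1$, so a rotation costs $O(\alpha)$. Computation inside a node is free and exact.

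An algorithm is *local* if nodes communicate only by these charged messages, and each node keeps only $O(k)$ numbers between requests.

**Static optimality.** Write $d_N$ for distance in a network $N$. An algorithm is *statically optimal* if, on all sufficiently long sequences, it costs $O(\sum_i d_N(u_i,v_i))$ for every fixed $N$ in the class under study. Avin and Schmid [2] put this forward as a basic goal for self-adjusting networks. To our knowledge, no local algorithm was known to achieve it for search tree networks.

**Bounds.** The amortized cost of SplayNet is at most a constant times the entropy of the sources plus the entropy of the destinations, and it is optimal for certain special demands [12]. Feder et al. [7] extend SplayNet to higher arity, in a related model.

The entropy bound ignores which nodes talk to which. If the requests are spread evenly over the pairs $(x,x+1)$, it gives $O(\log n)$ per request, although a path serves each request in one hop.

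ReNets [3] are statically optimal for sparse demands, and are not trees. Avin [1] obtains static optimality for search trees in a different cost model.

With a central controller there is a routine solution for BSTs. The best fixed BST can be found by dynamic programming [12], so the general online methods of [5, 9] apply. Such a controller keeps a table over all pairs and replaces the entire network from time to time. Our contribution is a local algorithm, which keeps no statistics about pairs and moves at most one node by one rank per request.

**From one finger to all pairs.** Iacono and Langerman [8] treat what is in effect the case $u_i=v_{i-1}$, where a single finger moves through the tree. We take two ideas from their work.

1. Amortize against an arbitrary reference structure that appears only in the potential function.
2. Express distances in that structure by weights, so that going from $u$ to $v$ costs the logarithm of the total weight between them divided by the smaller endpoint weight. This correspondence is due to Bose et al. [6].

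The potential in [8] is organized around the position of the finger. A network has no finger, so we need a different potential and a different algorithm.

Our algorithm maintains its own weights, and our potential measures their distance from the reference weights. The update rule is a discrete form of stochastic gradient descent (see [16]). It requires sampling a node between $u$ and $v$, and that node may be far from the route. The main point of the analysis is that the entropy of the sample, which governs the cost of reaching it, is also paid for by the potential.

Call a network on $[1..n]$ *noncrossing* if it has no two links $\{a,b\}$ and $\{c,d\}$ with $a<c<b<d$. Let $N$ be any connected noncrossing network of degree at most $k+1$ and diameter $D$. We prove in Theorem 4.1 that the expected total cost is

$$O\left(\sum_{i=1}^m d_N(u_i,v_i)+nD^2(D+\alpha k)\right).$$

Every $k$-ary search tree qualifies as $N$. For constant $k$ and $\alpha$, the additive term is $O(n\log^3n)$ when $N$ has logarithmic diameter, and $O(n^4)$ in general.

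## 2 Ranks, trees, and the algorithm

Fix $k\ge2$. All logarithms are to base $k$ unless another base is shown.

Each node $x$ holds an integer *exponent* $\theta_x\le0$, initially $0$. Its *weight* is $w_x=k^{\theta_x}$. At the start, each node independently draws an integer $G_x\ge0$ with $\Pr[G_x\ge j]=k^{-j}$, and this value never changes. The *rank* of $x$ is $\theta_x+G_x$.

These are the ranks of a randomized biased skip list [4]. For $k=2$, the tree defined next is the zip tree [15] of the ranks.

**The tree.** For a nonempty interval $J$, define $\mathrm{Tree}(J)$ recursively. Let $x_1<\cdots<x_s$ be the nodes of largest rank in $J$, which we call its *top nodes*. They separate $J$ into possibly empty *gaps* $J_0,\ldots,J_s$. Call $x_i$ a *head* if $k-1$ divides $i-1$.

- The root is $x_1$. For $i>1$, the parent of $x_i$ is the last head before $x_i$.
- For $1\le i\le s$, the root of $\mathrm{Tree}(J_{i-1})$ is a child of $x_i$.
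- The root of $\mathrm{Tree}(J_s)$ is a child of the last head.

A head has at most $k$ children, and its subtree is a suffix of $J$. Any other top node $x_i$ has at most one child, and its subtree is $J_{i-1}\cup\{x_i\}$. The result is therefore a $k$-ary search tree. For $k=2$, every top node is a head and the result is a BST.

Initially, and after each request, the network is $\mathrm{Tree}([1..n])$. Each node stores the interval and total weight of each child's subtree.

**The algorithm.** Put $\lambda=\alpha k+\log n$. For $j\le-1$, the *toll* for moving an exponent between $j$ and $j+1$, in either direction, is

$$c(j)=\lambda+|j|.$$

To *attempt* such a step is to perform it with probability $1/c(j)$. An attempt to raise an exponent equal to $0$ does nothing.

Given a request $(u,v)$, let $I$ be the closed interval with endpoints $u$ and $v$. Deliver the message along the tree. Then do exactly one of the following.

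1. With probability $1/4$, attempt to raise $\theta_u$ by one.
2. With probability $1/4$, attempt to raise $\theta_v$ by one.
3. With probability $1/2$, sample $z\in I$ with probability proportional to $w_z$, and attempt to lower $\theta_z$ by one.

If a step is performed, repair the tree and the stored totals as in Lemma 3.2.

**Sampling.** Every node of $I$ descends from the lowest common ancestor of $u$ and $v$. A subtree hanging below the route is an interval containing neither $u$ nor $v$, so it is either contained in $I$ or disjoint from $I$. Thus $I$ is partitioned into *pieces*, each of which is a node on the route or a subtree hanging below it. Nodes on the route know the weights of all these pieces.

The message carries a running total and one candidate piece. Each new piece replaces the candidate with probability equal to its weight divided by the updated total. On arrival at $v$, the candidate has been chosen in proportion to its weight.

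A second message goes from $v$ to that piece. If the piece is a subtree, the message descends through it, stopping at the current node or entering a child in proportion to their weights. It reaches a node $z$ with exactly the required distribution, along the tree path from $v$ to $z$.

## 3 Main result

### 3.1 Overview of method and notation

Fix arbitrary integers $\sigma_x\le0$, called the *reference exponents*. The algorithm does not know them. For an interval $I$, let

$$L(I)=\log\sum_{x\in I}k^{\theta_x},\qquad L^*(I)=\log\sum_{x\in I}k^{\sigma_x}.$$

For a request $(u,v)$ with interval $I$, abbreviate these to $L$ and $L^*$, and define

$$F=2L-\theta_u-\theta_v,\qquad F^*=2L^*-\sigma_u-\sigma_v,\qquad H=\sum_{x\in I}k^{\theta_x-L}(L-\theta_x).$$

All three quantities are nonnegative and are evaluated before the request. The first two are the weighted finger costs under the current and reference weights. The third is the entropy of the sample $z$. A subscript $i$ refers to the $i$th request.

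In §3.4 we show that a request has expected cost $O(1+F+H)$. In §3.5 we show that $F+H$ is $O(1+F^*)$ amortized. Section 4 chooses the reference exponents from a fixed network.

Throughout, a node counts as its own ancestor.

### 3.2 Potential

The *target* of node $x$ is $\tau_x=2\sigma_x$. The factor of two is what will pay for the entropy. Define $\varphi_x$ on the nonpositive integers by

$$\varphi_x(\tau_x)=0,\qquad \varphi_x(j+1)-\varphi_x(j)=c(j)\left(j+\tfrac12-\tau_x\right).$$

The potential is $\Phi=\sum_x\varphi_x(\theta_x)$.

Each $\varphi_x$ decreases up to $\tau_x$ and increases afterwards, so $\Phi\ge0$. The initial potential satisfies

$$\Phi_0\le\sum_x\frac{\tau_x^2}{2}\,(\lambda+|\tau_x|)=2\sum_x\sigma_x^2\,(\lambda+2|\sigma_x|).\tag{1}$$

### 3.3 Facts

The *history* records, for each request, which case was chosen, which node was sampled, and whether the attempt succeeded. It determines all exponents at all times.

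FACT 3.1. *Conditioned on any history, the variables $G_x$ are independent and have their original distribution.*

*Proof.* Given the $G_x$ and the earlier entries of the history, the distribution of the next entry depends only on those entries. In particular, the tree is used to find $z$, but the distribution of $z$ depends only on the weights. Hence the probability of a history does not depend on the $G_x$. □

We may therefore treat the exponents as fixed when estimating the shape of the tree.

Let $s_j(y)$ be the number of nodes of rank $j$ met while scanning $y-1,y-2,\ldots$, stopping at the first node of rank greater than $j$ or at the end.

FACT 3.2. $\mathbb E\,s_j(y)\le k-1$. *The same bound holds for a scan to the right.*

*Proof.* Condition on the set of nodes of rank at least $j$. Each of them, independently, has rank greater than $j$ with probability at least $1/k$. Thus $\Pr[s_j(y)\ge t]\le(1-1/k)^t$. Sum over $t\ge1$. □

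FACT 3.3. *Every nonempty maximal interval whose ranks are at most $j$ occurs in the recursive construction. In particular, it is the node set of a subtree.*

*Proof.* Take the smallest interval $J$ of the construction that contains it. If the top nodes of $J$ had rank greater than $j$, our interval would lie in a gap of $J$, contradicting minimality. So all ranks in $J$ are at most $j$, and maximality gives equality. □

FACT 3.4. *A node $y$ has at most $2+s_j(y)/(k-1)$ ancestors of rank $j$.*

*Proof.* Every ancestor of $y$ is a top node of an interval of the construction that contains $y$. At most one of these intervals has top rank $j$. Let $x_1,x_2,\ldots$ be its top nodes, and suppose $t$ of them precede $y$. Then $t\le s_j(y)$.

The only possible ancestors of $y$ among these nodes are $x_{t+1}$ and the heads with index at most $t+1$. There are at most $1+t/(k-1)$ such heads. □

### 3.4 The actual cost of a request

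For $y\in I$, let $A(y,I)$ count the ancestors of $y$ whose rank is at most the largest rank in $I$. By Fact 3.3, the distance between any $x,y\in I$ is at most $A(x,I)+A(y,I)$.

The next lemma is the analogue for our trees of the weighted finger bound for treaps [13].

LEMMA 3.1. *For $y\in I$, we have $\mathbb E\,A(y,I)\le3(L(I)-\theta_y)+11$.*

*Proof.* Write $L=L(I)$. Every ancestor of $y$ has rank at least $\theta_y$. There are at most $L-\theta_y+1$ integers $j$ with $\theta_y\le j\le L$. By Facts 3.2 and 3.4, each contributes at most $3$ in expectation.

For an integer $j>L$, let $N_j$ count the nodes of $I$ with rank at least $j$. Then

$$\mathbb E\,N_j=\sum_{x\in I}k^{\theta_x-j}=k^{L-j}.$$

If $N_j=0$, rank $j$ contributes nothing. Otherwise, with $a=\min I$, we have $s_j(y)\le N_j+s_j(a)$. In either case the contribution is at most

$$N_j\left(3+\frac{s_j(a)}{k-1}\right).$$

The two factors depend on disjoint sets of nodes, so they are independent. The expected contribution is therefore at most $4k^{L-j}$. These terms sum to at most $8$. □

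LEMMA 3.2. (COST OF A STEP) *Moving an exponent between $j$ and $j+1$, and repairing the network, has expected cost $O(c(j))$. For $k=2$, the repair can be made by rotations.*

*Proof.* Let $x$ be the node, and condition on $G_x$. Its rank then moves between two fixed values $r$ and $r+1$.

Let $J$ be the maximal interval containing $x$ in which all other nodes have rank at most $r+1$. Define $J'\subseteq J$ in the same way with $r$ in place of $r+1$. Let $Q$ consist of $x$, the nodes of rank $r+1$ in $J$, and the nodes of rank $r$ in $J'$. Applying Fact 3.2 to both ranks and both directions gives

$$\mathbb E|Q|\le1+4(k-1).$$

By Fact 3.3, $J$ is a subtree both before and after the step. We check the position of $Q$ in each state.

- When $x$ has rank $r$, the interval $J'$ is either $J$ or a gap of $J$. The set $Q$ consists of the top nodes of $J$ and of $J'$.
- When $x$ has rank $r+1$, the two sides of $J'\setminus\{x\}$ are gaps of $J$. The set $Q$ consists of the top nodes of $J$, together with the top nodes of each of these gaps whose top rank is $r$.

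In both states, $Q$ is connected and contains the root of $\mathrm{Tree}(J)$. The subtrees hanging from it are the trees of the maximal intervals of $J\setminus Q$, and these do not change.

Consequently at most $2|Q|+1$ nodes change parent. Starting at $x$, a constant number of traversals of $Q$ and its neighbours suffice to identify these nodes, relink them, and recompute the intervals and totals stored in $Q$. This costs $O(\alpha|Q|)$. For $k=2$, the relinking can be done with at most $2|Q|$ rotations, by turning $Q$ into a right path and then into its new shape.

Finally, one message travels to the root of the network to correct the totals above $J$. It visits only ancestors of $x$ in the new tree. All weights are at most $1$, so $L([1..n])\le\log n$. By Lemma 3.1, the expected number of these ancestors is at most $3(\log n+|j|)+11$.

The expected total is $O(\alpha k+\log n+|j|)=O(c(j))$. □

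LEMMA 3.3. *Conditioned on the history before a request, its expected cost is at most $6F+3H+O(1)$.*

*Proof.* By Lemma 3.1, delivery costs at most $3F+22$ in expectation.

Next, $v$ sends a message to the node that will make the attempt. If that node is $u$ or $v$, the same bound applies. If it is $z$, Fact 3.1 lets us condition on $z$ before applying Lemma 3.1. The expected cost is then at most

$$3(L-\theta_v)+3\,\mathbb E(L-\theta_z)+22\le3F+3H+22.$$

A step with toll $c(j)$ is performed with probability $1/c(j)$. By Fact 3.1 and Lemma 3.2, it contributes $O(1)$ in expectation. □

### 3.5 The change in potential

LEMMA 3.4. *An attempt to raise $\theta_x$ increases $\Phi$ by at most $\theta_x-\tau_x+\frac12$ in expectation. An attempt to lower $\theta_x$ increases it by at most $\tau_x-\theta_x+\frac12$ in expectation.*

*Proof.* The probability of performing a step cancels the toll in the definition of $\varphi_x$. Taking $j=\theta_x$ gives the first expression. Taking $j=\theta_x-1$ and reversing the sign gives the second.

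The remaining case is an attempt to raise $\theta_x=0$. The change is then zero, and the claimed bound is positive because $\tau_x\le0$. □

LEMMA 3.5. *The sample $z$ satisfies $\mathbb E(\theta_z-\tau_z)\ge L+H-2L^*$.*

*Proof.* By the definition of $H$, we have $\mathbb E\,\theta_z=L-H$. By concavity of the logarithm,

$$\mathbb E(\sigma_z-\theta_z)\le\log\sum_{x\in I}k^{\theta_x-L}\,k^{\sigma_x-\theta_x}=L^*-L.$$

Thus $\mathbb E\,\sigma_z\le L^*-H$. Since $\tau_z=2\sigma_z$,

$$\mathbb E(\theta_z-\tau_z)\ge(L-H)-2(L^*-H)=L+H-2L^*.\qquad\square$$

LEMMA 3.6. *Conditioned on the history before a request,*

$$\mathbb E\,\Delta\Phi\le-\frac F4-\frac H2+\frac{F^*}2+\frac12.$$

*Proof.* Apply Lemma 3.4 to the three cases of the algorithm:

$$\mathbb E\,\Delta\Phi\le\frac{\theta_u-\tau_u}4+\frac{\theta_v-\tau_v}4-\frac{\mathbb E(\theta_z-\tau_z)}2+\frac12.$$

By Lemma 3.5 and $\tau=2\sigma$, this is at most

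$$\frac{\theta_u+\theta_v-2L}4-\frac H2+\frac{2L^*-\sigma_u-\sigma_v}2+\frac12.$$

Now use the definitions of $F$ and $F^*$. □

### 3.6 Main result

THEOREM 3.1. *For every request sequence and all integers $\sigma_1,\ldots,\sigma_n\le0$, the expected total cost of the algorithm is*

$$O\left(m+\sum_{i=1}^mF_i^*+\sum_{x=1}^n\sigma_x^2\,(\alpha k+\log n+|\sigma_x|)\right).$$

*The implied constant is absolute.*

*Proof.* Sum Lemma 3.6 over all requests. The final potential is nonnegative, so

$$\sum_{i=1}^m\mathbb E(F_i+2H_i)\le2\sum_{i=1}^mF_i^*+2m+4\Phi_0.$$

By Lemma 3.3, the expected cost is at most six times the left side, plus $O(m)$. Bound $\Phi_0$ by (1). □

## 4 Implications

It remains to obtain reference exponents from a fixed network. For BSTs, Bose et al. [6] use weights that decrease exponentially with depth. The same choice works for noncrossing networks, with distance from node $1$ in place of depth.

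LEMMA 4.1. *Let $N$ be a connected noncrossing network of degree at most $k+1$, and set $\sigma_x=-2d_N(1,x)$. Then every request $(u,v)$ has $F^*\le8\,d_N(u,v)$.*

*Proof.* Consider a link $\{a,b\}$ and a node $x$ with $a<x<b$. Node $1$ is not strictly between $a$ and $b$, and no link crosses $\{a,b\}$. A shortest path from $1$ to $x$ therefore passes through some $y\in\{a,b\}$. For that $y$,

$$\sigma_x=\sigma_y-2d_N(y,x).$$

The same identity holds for $x\in\{a,b\}$ by taking $y=x$.

At most $(k+1)k^{r-1}$ nodes are at distance $r\ge1$ from $y$, and

$$1+\sum_{r\ge1}(k+1)k^{r-1}k^{-2r}=1+\frac{k+1}{k(k-1)}<3.$$

Hence the reference weight of $[a..b]$ is at most $3(k^{\sigma_a}+k^{\sigma_b})$.

Now take a shortest path from $u$ to $v$, of length $d\geq1$. Every node $y$ on it satisfies $\sigma_y\le\sigma_u+2d_N(u,y)$ and $\sigma_y\le\sigma_v+2d_N(y,v)$. Averaging these inequalities gives

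$$\sigma_y\le\frac{\sigma_u+\sigma_v}2+d.$$

The intervals spanned by the $d$ links of the path cover $I$. Therefore

$$L^*\le\log(6d)+\frac{\sigma_u+\sigma_v}2+d,$$

and $F^*\le2d+2\log_2(6d)\le8d$. □

LEMMA 4.2. *Every $k$-ary search tree is noncrossing and has degree at most $k+1$.*

*Proof.* The degree bound is immediate. Two links with distinct endpoints can be separated by deleting a third link on the path between them. One of the resulting components is a subtree, and hence an interval. It contains both endpoints of one of our links and neither endpoint of the other, so the two links cannot cross. □

THEOREM 4.1. (STATIC OPTIMALITY) *For every $k\ge2$ there is a local randomized algorithm maintaining a $k$-ary search tree with the following guarantee. For every request sequence, and every connected noncrossing network $N$ of degree at most $k+1$ and diameter $D$, its expected total cost is*

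$$O\left(\sum_{i=1}^m d_N(u_i,v_i)+nD^2(D+\alpha k)\right).$$

*In particular, $N$ may be the best fixed $k$-ary search tree for the sequence. For $k=2$, the algorithm maintains a BST and changes it only by rotations.*

*Proof.* Apply Theorem 3.1 with the exponents of Lemma 4.1. We have $|\sigma_x|\le2D$ and $m\le\sum_id_N(u_i,v_i)$. The degree bound gives $\log n=O(D)$. Lemma 4.2 covers search trees, and Lemma 3.2 gives the claim about rotations. □

The result can also be stated directly in terms of weights. Let $I_i$ be the interval of the $i$th request.

THEOREM 4.2. (WEIGHTED FINGER BOUND FOR PAIRS) *Let $R\ge0$, and let $\omega_1,\ldots,\omega_n$ be any weights in $[k^{-R},1]$. Without being given these weights, the algorithm has expected cost*

$$O\left(\sum_{i=1}^m\left(1+\log_k\frac{\sum_{x\in I_i}\omega_x}{\min(\omega_{u_i},\omega_{v_i})}\right)+nR^2(R+\alpha k+\log_k n)\right).$$

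*Proof.* Take $\sigma_x=\lceil\log_k\omega_x\rceil$ in Theorem 3.1. Then $|\sigma_x|\le R$ and $\omega_x\le k^{\sigma_x}<k\omega_x$. □

When $u_i=v_{i-1}$, the sum is the weighted dynamic finger bound of [8], with logarithms to base $k$. Equal weights give $O(1+\log_k|u_i-v_i|)$ per request, amortized, with no additive term. The entropy bound is also a special case.

COROLLARY 1. *Let $H_{\mathrm{src}}$ and $H_{\mathrm{dst}}$ be the empirical entropies, in bits, of the sources and destinations. The expected cost is*

$$O\left(m\left(1+\frac{H_{\mathrm{src}}+H_{\mathrm{dst}}}{\log_2k}\right)+n(\log_kn)^2(\alpha k+\log_kn)\right).$$

*Proof.* Let $\omega_x$ be the largest of $1/n$, the fraction of requests with source $x$, and the fraction with destination $x$. These weights sum to at most $3$. Apply Theorem 4.2 with $R=\log_kn$. □

## 5 Further work

The additive term in Theorem 4.1 is nearly linear only for competitors of small diameter. Deep trees are sometimes useful, for example when the requests are the nested pairs $(x,n+1-x)$, and our algorithm learns them slowly because it changes one exponent at a time. A nearly linear additive term for all competitors would probably require moving whole intervals at once.

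The proof also needs the requests to be independent of the random ranks. We do not know whether a deterministic local algorithm can be statically optimal.

Finally, our result does not give dynamic optimality. One rotation in a reference tree can change the targets of many nodes, and so can change our potential by much more than a constant. A potential that tolerates such changes would be of interest even for ordinary searches, where the conjecture remains open despite recent progress [10, 11].
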